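\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]

\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\newcommand{\rn}{\mathbb{R}^{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Conformal metrics on $\rn$ with constant $Q$-curvature, arbitrary volume and prescribed asymptotic behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the problem
$$(-\Delta)^{\frac n2}u=(n-1)!e^{nu}\quad\text{in }\rn,\qquad V:=\int_{\rn}e^{nu}dx<\infty,$$
whose solutions behave at infinity like $-P$ for a polynomial $P$. Wei-Ye, Hyder-Martinazzi and Hyder showed that $P$ and $V$ can be prescribed together when $V<|S^n|$. We address the remaining range $V\ge |S^n|$, and give a necessary and sufficient condition on $P$ and $V$ for the existence of a solution with $u=-P+O(|x|^2)$. When $\deg P\ge4$ this condition does not involve $V$. The error term cannot be improved to $o(|x|^2)$. We also prescribe the polynomial exactly: for a generic $P$ with $x\cdot\nabla P\to\infty$, the large multiples of $P$ occur with a given large volume if and only if $P$ has more than one critical point. Finally, for $n\ge7$ we find a single polynomial which occurs with arbitrarily large volumes.
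\end{abstract}

\section{Introduction}

Let $n\ge3$. This paper deals with the equation
\begin{equation}\label{main}
(-\Delta)^{\frac n2}u=(n-1)!e^{nu}\quad\text{in }\rn
\end{equation}
under the condition
\begin{equation}\label{volume}
V:=\int_{\rn}e^{nu}dx<\infty.
\end{equation}
Its solutions correspond to the metrics $e^{2u}|dx|^2$ which have volume $V$ and the same $Q$-curvature as the round sphere $S^n$. For odd $n$ we understand \eqref{main} as in \cite{Hy-str}: we require that $u(1+|x|)^{-2n}\in L^1(\rn)$ and test the equation with Schwartz functions.

The \emph{spherical} solutions $\log\frac{2\lambda}{1+\lambda^2|x-x_0|^2}$ have $V=|S^n|$. In dimension $2$ there are no others \cite{CL}, but A. Chang and W. Chen \cite{CC} discovered that in higher dimension there are many. Their behavior at infinity was described by C-S. Lin for $n=4$, by L. Martinazzi for even $n$, by T. Jin, A. Maalaoui, L. Martinazzi and J. Xiong for $n=3$, and by A. Hyder for odd $n$.

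\medskip

\noindent\textbf{Theorem A (\cite{Lin}, \cite{LM-cl}, \cite{JMMX}, \cite{Hy-str})} \emph{Every solution of \eqref{main}-\eqref{volume} is smooth and has the form $u=v-P$, where $P$ is a polynomial of degree at most $n-1$ which is bounded from below, and
$$v(x):=\frac{2}{|S^n|}\int_{\rn}\log\left(\frac{1+|y|}{|x-y|}\right)e^{nu(y)}dy=-\frac{2V}{|S^n|}\log|x|+o(\log|x|)\quad\text{as }|x|\to\infty.$$
If $n\in\{3,4\}$, then $V\le|S^n|$.}

\medskip

We call $P$, taken up to an additive constant, the \emph{polynomial of} $u$. A pair $(P,V)$ is \emph{attained} if some solution has polynomial $P$ and volume $V$. The basic problem is to decide which pairs are attained. Below the volume of the sphere there is a very general answer, due to J. Wei and D. Ye for $n=4$, to A. Hyder and L. Martinazzi for even $n$, and to A. Hyder in the following form. We say that $P$ is \emph{coercive} if $P(x)\to\infty$ as $|x|\to\infty$.

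\medskip

\noindent\textbf{Theorem B (\cite{WY}, \cite{HM}, \cite{Hy-ex})} \emph{Let $P$ be coercive, of degree at most $n-1$, and let $0<V<|S^n|$. Then $(P,V)$ is attained by a solution satisfying
\begin{equation}\label{asym}
u(x)=-P(x)-\frac{2V}{|S^n|}\log|x|+C+o(1)\quad\text{as }|x|\to\infty.
\end{equation}}

\medskip

Hyder and Martinazzi worked with the class
$$\mathcal P_n:=\Big\{P\text{ polynomial in }\rn:\ \deg P\le n-1,\ \lim_{|x|\to\infty}x\cdot\nabla P(x)=\infty\Big\},$$
and asked whether in higher dimension one can prescribe $P\in\mathcal P_n$ together with a volume $V\ge|S^n|$. Large volumes do occur. This was shown by Martinazzi \cite{LM-vol} for $n=6$, by X. Huang and D. Ye \cite{HY} for $n=6,10,14,\dots$, and by Hyder in general.

\medskip

\noindent\textbf{Theorem C (\cite{Hy-vol})} \emph{Let $n\ge5$. For every $V>0$ there is a radial solution of \eqref{main}-\eqref{volume} with polynomial $c_2|x|^4-c_1|x|^2$, for some $c_1,c_2>0$. If $P$ is radial, non-decreasing and non-constant, then $(P,V)$ is not attained for any $V\ge|S^n|$.}

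\medskip

Thus Theorem B does not extend as it stands. The existence results for large volumes just mentioned, as well as those in \cite{HM-glu}, rely on radial symmetry, and the polynomial is an outcome of the proof. We are not aware of a result which prescribes a non-radial $P$ when $V>|S^n|$.

Our first theorem determines, in every dimension, the pairs which are attained up to terms of degree at most two.

\begin{thm}\label{thm1}
Let $n\ge3$, let $V>0$ and let $P$ be a polynomial in $\rn$. Problem \eqref{main}-\eqref{volume} has a solution with volume $V$ and
\begin{equation}\label{O2}
u(x)=-P(x)+O(|x|^2)\quad\text{as }|x|\to\infty
\end{equation}
if and only if both of the following conditions hold:
\begin{itemize}
\item[(i)] $\deg P\le n-1$ and $P(x)\ge-C(1+|x|^2)$ for some $C>0$;
\item[(ii)] $\deg P\ge4$ or $V\le|S^n|$.
\end{itemize}
\end{thm}

The new part is existence for $\deg P\ge4$ and $V\ge|S^n|$, where $P$ need not have any symmetry or be coercive. The error in \eqref{O2} is optimal. Indeed, if $u=-|x|^4+o(|x|^2)$, then the polynomial of $u$ is strictly convex and coercive, and the Pohozaev identity \eqref{dil} below gives $V<|S^n|$.

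Theorem \ref{thm1} is a consequence of the next result, in which the polynomial is prescribed exactly. It shows that for every $V$ the attained polynomials include all the coercive ones near suitable quadratic forms which are \emph{not} bounded from below. Here $\|\cdot\|$ is any norm on the polynomials of degree at most $n-1$.

\begin{thm}\label{thm2}
Let $n\ge5$, $V>0$ and $q(x)=\sum_{p=1}^na_px_p^2$, where $a_1<0$, and $a_p>a_1$, $a_p\ne0$ for $p\ge2$. If $V=k|S^n|$ with $k\in\mathbb N$, assume also that
\begin{equation}\label{res}
\sum_{p=1}^na_p+2(n-2)\frac{k-1}{k+2}\,|a_1|>0.
\end{equation}
Then there is $\eta>0$ such that, for every coercive polynomial $P$ of degree at most $n-1$ with $\|P-q\|<\eta$, the pair $(P,V)$ is attained by a solution satisfying \eqref{asym}.
\end{thm}

Condition \eqref{res} holds for all $k$ if $\Delta q>0$. It holds for all $q$ if $k\ge16$, because then $2\frac{k-1}{k+2}\ge\frac53\ge\frac n{n-2}$.

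For a generic $P\in\mathcal P_n$ we can then say exactly when the large multiples of $P$ are compatible with a large volume.

\begin{thm}\label{thm3}
Let $n\ge5$ and let $P\in\mathcal P_n$ be a Morse function. Assume that the lowest eigenvalue of $\nabla^2P$ is simple at every critical point which is not a local minimum.
\begin{itemize}
\item[(i)] If $P$ has only one critical point and $V\ge|S^n|$, then $(\lambda P,V)$ is not attained for any sufficiently large $\lambda$.
\item[(ii)] If $P$ has more than one critical point and $V\in(0,\infty)\setminus\{k|S^n|:k=1,\dots,15\}$, then $(\lambda P,V)$ is attained for all sufficiently large $\lambda$. No value of $V$ has to be excluded if $\Delta P>0$ at some critical point which is not a local minimum.
\end{itemize}
\end{thm}

For instance, every $V>0$ is attained by all sufficiently large multiples of $|x|^4-x_1^2+x_2^2+\dots+x_n^2$.

In Theorem \ref{thm3} the size of $\lambda$ has to depend on $V$. This follows from the first part of our last theorem, which is a direct consequence of the Pohozaev identity (compare \cite{Xu}, \cite{Hy-vol}). The second part shows that outside $\mathcal P_n$ the situation is different.

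\begin{thm}\label{thm4}
(i) If $P\in\mathcal P_n$ and $(P,V)$ is attained, then $V\le\big(1-\inf_{\rn}x\cdot\nabla P\big)|S^n|$.

\noindent(ii) For every $n\ge7$ there is a coercive polynomial $P$ of degree $6$ such that $(P,V)$ is attained for arbitrarily large values of $V$.
\end{thm}

Let us describe the solutions of Theorem \ref{thm2}, with $k$ the integer part of $V/|S^n|$. They consist of $k$ spherical bubbles and a remainder. The bubbles attract each other, while the negative direction of $q$ pulls them apart. The two effects balance when the bubbles sit on the $x_1$-axis at the rescaled zeros of the $k$-th Hermite polynomial. The remainder lies far away, where $P$ is very negative, and its volume is less than $|S^n|$. Since it absorbs whatever volume is left, $V$ is not forced to be close to a multiple of $|S^n|$.

Solutions made of bubbles placed at the critical points of a finite-dimensional energy are familiar for Liouville equations on bounded domains \cite{BP}, \cite{DKM}, \cite{EGP}, \cite{CMM}, and clusters at a critical point of a weight appear in \cite{WYZ}. A radial solution combining one bubble with a layer near a sphere was built in \cite{HM-glu}. The difficulty here is that almost nothing is known about the remainder: it is not close to an explicit profile, and it need not be unique or non-degenerate. For this reason we never linearize at it. We find the bubbles, their parameters and the remainder together, as a fixed point of a single map. Two devices are borrowed from other problems. The Lagrange multipliers are removed by local Pohozaev identities, as in \cite{PWY}. The remainder is subjected to a constraint which is afterwards shown to be inactive, in the spirit of \cite{DF}.

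We do not know whether the fifteen exceptional volumes, or the assumption on the lowest eigenvalue, are needed in Theorem \ref{thm3}. Nor do we know whether Theorem \ref{thm4} (ii) has an analog for $n=5,6$.

\medskip

\noindent\textbf{Notation} We write $B_r(x)$ for the open ball of radius $r$ centered at $x$, and $B_r:=B_r(0)$. Integrals without a domain are over $\rn$. The letter $C$ stands for positive constants which need not be the same at each occurrence.

\section{Strategy of the proof of Theorems \ref{thm1}--\ref{thm4}}

For a non-negative $\mu\in L^1(\rn)\cap L^\infty_{\rm loc}(\rn)$ set
$$U^\mu(x):=2n\int\log\left(\frac{|x-y|}{1+|y|}\right)\mu(y)\,dy.$$
If $u$ solves \eqref{main}-\eqref{volume} and $\mu:=e^{nu}/|S^n|$, then $v=-U^\mu/n$ in Theorem A. Hence, for some $Z>0$,
\begin{equation}\label{mf}
\mu=\frac1Ze^{-W-U^\mu},\qquad\int\mu\,dx=\beta,\qquad\text{where }W:=nP,\quad\beta:=\frac V{|S^n|}.
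\end{equation}
Conversely, if $\deg P\le n-1$ and $\mu$ solves \eqref{mf}, then $u:=\frac1n\log(|S^n|\mu)$ solves \eqref{main}-\eqref{volume} and has polynomial $P$. This is because $\frac{2}{(n-1)!|S^n|}\log\frac1{|x|}$ is a fundamental solution of $(-\Delta)^{n/2}$, an operator which annihilates $P$ (see \cite[Section 2]{Hy-str} for odd $n$).

By the invariance of \eqref{main}-\eqref{volume}, the set of polynomials attained with a given volume is preserved by translations, orthogonal maps and dilations of $\rn$. Moreover, by Lemma \ref{poho} below every solution of \eqref{mf} satisfies
\begin{equation}\label{dil}
\int(x-x_0)\cdot\nabla P\,\mu\,dx=\beta(1-\beta),
\end{equation}
provided that $(x-x_0)\cdot\nabla P$ is bounded from below.

We now describe where the bubbles will be placed. Let $P_*$ be a polynomial of degree at most $n-1$. For distinct points $\xi=(\xi_1,\dots,\xi_k)\in(\rn)^k$ put
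$$\phi_i^\xi(x):=nP_*(x)+2n\sum_{l\ne i}\log|x-\xi_l|,\qquad\Phi(\xi):=\big(\nabla\phi_i^\xi(\xi_i)\big)_{1\le i\le k}.$$

\begin{defn}
Let $G\subset O(n)$ be a finite group which leaves $P_*$ invariant and permutes the distinct points $\xi_1^*,\dots,\xi^*_k$, say $\tau\xi_i^*=\xi^*_{\tau(i)}$ for $\tau\in G$. Let
$$\Xi:=\{\xi\in(\rn)^k:\tau\xi_i=\xi_{\tau(i)}\text{ for all }\tau\in G\text{ and all }i\}.$$
We call $\xi^*$ a \emph{non-degenerate equilibrium} for $(P_*,G)$ if $\Phi(\xi^*)=0$ and the differential $\Phi'(\xi^*):\Xi\to\Xi$ is invertible. The case $k=0$ is allowed.
\end{defn}

The group $G$ will be trivial except in the proof of Theorem \ref{thm4}. All our existence results come from the following proposition, which is proven in Section \ref{sfix}.

\begin{prop}\label{glue}
Let $n\ge5$ and let $\xi^*\in(\rn)^k$ be a non-degenerate equilibrium for $(P_*,G)$.
\begin{itemize}
\item[(a)] Assume that the leading homogeneous part of $P_*$ takes a negative value. Let $\beta\in(k,k+1)$, or else let $\beta=k\ge1$ and $\Delta\phi_i^{\xi^*}(\xi_i^*)>0$ for all $i$. If $P_j$ are coercive $G$-invariant polynomials of degree at most $n-1$ and $P_j\to P_*$, then $(P_j,\beta|S^n|)$ is attained for $j$ large.
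\item[(b)] If $P_*$ is coercive and $k\ge1$, then $(P_*,V_j)$ is attained for a sequence $V_j\to k|S^n|$.
\end{itemize}
In both cases the solutions satisfy \eqref{asym}.
\end{prop}

The equilibria we need are supplied by two lemmas, proven in Sections \ref{sherm} and \ref{sex}.

\begin{lem}\label{herm}
Let $q$ be as in Theorem \ref{thm2} with $a_1=-1$, and let $s_1,\dots,s_k$ be the zeros of the $k$-th Hermite polynomial. Then $\xi^*=(s_1e_1,\dots,s_ke_1)$ is a non-degenerate equilibrium for $(q,\{\mathrm{id}\})$, and
$$\Delta\phi_i^{\xi^*}(\xi_i^*)\ge2n\Big(\sum_{p=1}^na_p+2(n-2)\frac{k-1}{k+2}\Big).$$
\end{lem}

\begin{lem}\label{example}
Write $x=(y,t,s,x'')\in\R^2\times\R\times\R\times\R^{n-4}$. The polynomial
$$P(x)=(t-s^2)^2+t^2|y|^4-\tfrac{19}{10}\,ts|y|^2+s^2+|y|^2+|x''|^2$$
is coercive. For every large $k$ it has a non-degenerate equilibrium of $k$ points, with respect to a suitable group $G$.
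\end{lem}

\noindent\emph{Proof of Theorem \ref{thm2}.} After a dilation $a_1=-1$. If the claim were false, there would be coercive polynomials $P_j\to q$ for which it fails. This contradicts Proposition \ref{glue} (a), applied to the equilibrium of Lemma \ref{herm} with $k$ the integer part of $\beta=V/|S^n|$. \hfill$\square$

\medskip

\noindent\emph{Proof of Theorem \ref{thm1}.} Let $u$ satisfy \eqref{O2} and let $P_u$ be its polynomial. By Theorem A we have $\deg(P-P_u)\le2$, and (i) follows. If $\deg P\le3$, then $P_u$ is bounded from below and has degree at most $3$, hence at most $2$. So it is convex and has a minimum point $x_0$, and \eqref{dil} gives $\beta\le1$. This proves (ii).

Conversely, assume (i) and (ii). If $\deg P\le3$, then (i) forces $\deg P\le2$. We can then take a spherical solution if $V=|S^n|$, and the solution of Theorem B with polynomial $|x|^2$ if $V<|S^n|$.

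Now let $\deg P\ge4$, so that $n\ge5$. By (i) the leading homogeneous part $P^{\rm top}$ of $P$ is non-negative and of even degree. After a rotation $P^{\rm top}(\pm e_1)>0$. Write $x=(x_1,x')$ and set
$$q(x):=-x_1^2+L|x'|^2,\qquad\Gamma:=\{x:q(x)\le|x|^2\}=\{x:(L-1)|x'|^2\le2x_1^2\}.$$
Fix $L>1$ so large that $P^{\rm top}>0$ on $\Gamma\setminus\{0\}$. On $\Gamma$ the polynomial $P$ grows at least like a multiple of $|x|^4$, and outside $\Gamma$ we have $P+\lambda q\ge(\lambda-C)|x|^2-C$. Hence $P+\lambda q$ is coercive for $\lambda$ large. Moreover $\Delta q>0$ and
$$(P+\lambda q)(\lambda^{-1/2}x)-P(0)\to q(x)\quad\text{as }\lambda\to\infty.$$
By Theorem \ref{thm2} and dilation invariance, $(P+\lambda q,V)$ is attained for $\lambda$ large. The corresponding solution satisfies \eqref{O2}. \hfill$\square$

\medskip

\noindent\emph{Proof of Theorem \ref{thm3}.} Notice that $P$ is coercive, since $x\cdot\nabla P\ge1$ outside a ball.

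(i) The critical point $x_0$ is a non-degenerate minimum. Using a partition of unity, join the vector fields $x-x_0$ (near $x_0$), $x$ (near infinity) and $\nabla P$ (in between). This gives a smooth field $X$ with bounded derivative, and $r,c>0$, such that $X=x-x_0$ in $B_r(x_0)$, $X\cdot\nabla P\ge0$ in $\rn$, and $X\cdot\nabla P\ge c$ outside $B_r(x_0)$. Let $\mu$ solve \eqref{mf} with $W=n\lambda P$ and $\beta\ge1$, and let $m>0$ be its mass outside $B_r(x_0)$. Lemma \ref{poho} yields
$$n\lambda c\,m\le n\beta-n\beta^2+C(1+\beta)m\le C(1+\beta)m,$$
with $C$ depending only on $X$. Therefore $\lambda\le C(1+\beta)$.

(ii) The degree of $\nabla P$ on a large ball is $1$, and each local minimum contributes $+1$ to it. Hence there is a critical point $x_0$ which is not a local minimum. For any such point and a suitable $O\in O(n)$,
$$\lambda\big(P(x_0+\lambda^{-1/2}Ox)-P(x_0)\big)\to q(x)\quad\text{as }\lambda\to\infty,$$
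where $q$ is as in Theorem \ref{thm2} and $\Delta q=\Delta P(x_0)$. We conclude by Theorem \ref{thm2} and the remark following it. \hfill$\square$

\medskip

\noindent\emph{Proof of Theorem \ref{thm4}.} Part (i) follows from \eqref{dil} with $x_0=0$. Part (ii) follows from Lemma \ref{example} and Proposition \ref{glue} (b), letting $k\to\infty$. \hfill$\square$

\section{The fixed-point argument and proof of Proposition \ref{glue}}\label{sfix}

Fix $r_0\in(0,1]$ such that the closed balls $\Omega_i:=\overline{B_{2r_0}(\xi_i^*)}$ are pairwise disjoint. Set
$$\zeta(x):=\min\Big\{1,\frac1{r_0}\dist\Big(x,\bigcup_{i=1}^kB_{r_0}(\xi_i^*)\Big)\Big\},\qquad\chi_0:=\zeta^{2n},\qquad\chi_i:=(1-\chi_0)\mathbf 1_{\Omega_i},$$
with $\zeta\equiv1$ if $k=0$. The functions $\chi_0,\dots,\chi_k$ are Lipschitz and add up to $1$, and $\chi_i=1$ in $B_{r_0}(\xi_i^*)$. We look for a solution of \eqref{mf} of the form $\mu=\mu_0+\dots+\mu_k$ with $\mu_i=\chi_i\mu$. The functions $\mu_1,\dots,\mu_k$ will be the bubbles and $\mu_0$ the remainder.

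\subsection{One bubble in an external field}

Let
$$\omega(y):=\left(\frac{2y}{1+|y|^2},\frac{1-|y|^2}{1+|y|^2}\right)\in S^n,\qquad\sigma(y):=\frac1{|S^n|}\left(\frac2{1+|y|^2}\right)^n.$$
Through $\omega$ we regard functions of $y$ as functions on $S^n$, and $\sigma\,dy$ as the uniform probability measure. The operator
$$Kf(y):=-2n\int\log|\omega(y)-\omega(y')|\,f(y')\sigma(y')\,dy'$$
is compact from $L^2(S^n)$ to $C^0(S^n)$. It maps constants to constants, and it multiplies the spherical harmonics of degree $\ell\ge1$ by $\frac{n!(\ell-1)!}{(\ell+n-1)!}$, see \cite{Bec}. This factor is less than $1$ for $\ell\ge2$.

\begin{lem}\label{ift}
There is a continuous map $(g,m)\mapsto\psi\in C^0(S^n)$, defined near $(1,1)$ in $L^2(S^n)\times\R$ and commuting with $O(n+1)$, with the following properties. One has $\|\psi\|_{C^0}\le C(\|g-1\|_{L^2}+|m-1|)$, and $f:=ge^\psi/\int ge^\psi\sigma\,dy$ satisfies
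\begin{equation}\label{psi}
\psi=mKf+b\cdot\omega+c\qquad\text{for some }b\in\R^{n+1},\ c\in\R,\quad|b|+|c|\le C.
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection which removes the harmonics of degree $0$ and $1$, and let $Y:=\Pi C^0(S^n)$. The map $(\psi,g,m)\mapsto\psi-m\Pi Kf\in Y$ is smooth near $(0,1,1)$ in $Y\times L^2\times\R$ and vanishes at that point. Its derivative there with respect to $\psi$ is $I-K$. This is injective on $Y$, hence invertible by the Fredholm alternative. The implicit function theorem gives $\psi$, and local uniqueness gives the equivariance. Finally $b\cdot\omega+c:=-m(I-\Pi)Kf$.
\end{proof}

Set $\kappa:=\int y_1^2\,\sigma\,dy>0$, and note that $\int|y|^3\sigma\,dy<\infty$.

\begin{lem}\label{bubble}
Given $\Lambda\ge1$ there are $\ve_0,C>0$ with the following property. Let $1\le i\le k$ and let $(\xi,\ve,d,h)$ satisfy
$$\xi\in\rn,\quad|\xi-\xi_i^*|\le\frac{r_0}2,\qquad0<\ve\le\ve_0,\qquad|d|\le\Lambda,\qquad\|h\|_{C^{0,1}(\Omega_i)}\le\Lambda.$$
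Then there are $E_i\in C^0(\Omega_i)$, $Z_i>0$ and $b\in\R^{n+1}$ such that $\mu_i:=\chi_iE_i$ has mass $m:=1-d\ve^2$ and
\begin{equation}\label{Ei}
E_i=\frac1{Z_i}\exp\Big(-h-U^{\mu_i}+b\cdot\omega\Big(\frac{x-\xi}\ve\Big)\Big)\quad\text{in }\Omega_i.
\end{equation}
The pair $(E_i,Z_i)$ depends continuously on $(\xi,\ve,d,h)$, with the uniform topology for $h$, and the construction commutes with $G$. Moreover, if we set
$$F_i(H):=\int_{\Omega_i}(\mu_i\nabla H-E_i\nabla\chi_i)\,dx,\qquad D_i(H):=\int_{\Omega_i}(x-\xi)\cdot(\mu_i\nabla H-E_i\nabla\chi_i)\,dx,$$
then the following hold.
\begin{itemize}
\item[(i)] $C^{-1}\le\ve^nZ_i\le C$ and $E_i\le C\ve^n(\ve^2+|x-\xi|^2)^{-n}$.
\item[(ii)] If $\|H\|_{C^3(\Omega_i)}\le\Lambda$, then
$$|F_i(H)-\nabla H(\xi)|\le C\ve,\qquad|\ve^{-2}D_i(H)-\kappa\Delta H(\xi)|\le C(|\nabla H(\xi)|+\ve).$$
\item[(iii)] If $h\in C^1(\Omega_i)$, $F_i(h)=0$ and $D_i(h)=nmd\ve^2$, then $b=0$.
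\end{itemize}
\end{lem}

\begin{proof}
Write $x=\xi+\ve y$. For $x\in\Omega_i$ set
$$\tilde g(y):=e^{h(\xi)-h(x)}(1+|y|^2)^{n(1-m)},\qquad g(y):=\chi_i(x)\tilde g(y),$$
and extend $g$ by zero. For $x\in\Omega_i$ we have $|y|\le3/\ve$, so the second factor of $\tilde g$ is $1+O(\ve^2|\log\ve|)$. Since $\chi_i(x)=1$ for $\ve|y|\le r_0/2$, we get
$$0\le g\le C,\qquad|g(y)-1|\le C\ve(1+|y|),\qquad\|g-1\|_{L^2(S^n)}\le C\ve.$$
Take $\psi,f,b$ from Lemma \ref{ift}. Then $\|\psi\|_{C^0}\le C\ve$ and
\begin{equation}\label{f}
0\le f\le C,\qquad|f(y)-1|\le C\ve(1+|y|).
\end{equation}
We define
$$E_i(x):=\frac m{\ve^n}\,\frac{\tilde g(y)e^{\psi(y)}\sigma(y)}{\int ge^\psi\sigma\,dy'},\qquad\text{so that}\qquad\mu_i(x)=\frac m{\ve^n}f(y)\sigma(y).$$
The mass of $\mu_i$ is $m$ and the bound on $E_i$ in (i) is clear. Continuity and equivariance follow from Lemma \ref{ift} and dominated convergence. From $4|y-y'|^2=|\omega(y)-\omega(y')|^2(1+|y|^2)(1+|y'|^2)$ we obtain
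$$U^{\mu_i}(x)=2nm\log\ve+nm\log(1+|y|^2)-mKf(y)+c_1,$$
where $c_1$ is a constant and $|c_1|\le C$. Together with \eqref{psi} this gives \eqref{Ei} with $Z_i=c_2\ve^{n-2nm}$ and $C^{-1}\le c_2\le C$. As $\ve^{2n(1-m)}=\ve^{2nd\ve^2}$ is close to $1$, (i) is proven.

By (i), the terms containing $\nabla\chi_i$ in $F_i$ and $D_i$ are $O(\ve^n)$. By \eqref{f} and the radial symmetry of $\sigma$,
$$\int(x-\xi)\mu_i\,dx=O(\ve^2),\qquad\int(x-\xi)\otimes(x-\xi)\,\mu_i\,dx=\kappa\ve^2I+O(\ve^3),$$
and $\int|x-\xi|^\ell\mu_i\,dx=O(\ve^\ell)$ for $\ell\le3$. A Taylor expansion of $\nabla H$ at $\xi$ now gives (ii).

If $h\in C^1(\Omega_i)$, then $\mu_i$ is Lipschitz with compact support, and by \eqref{Ei}
$$\nabla\mu_i=E_i\nabla\chi_i+\mu_i\big(-\nabla h-\nabla U^{\mu_i}+\nabla_x(b\cdot\omega)\big).$$
Integrate this identity, and also its product with $x-\xi$. Using \eqref{symm} we find
$$\frac m\ve\int\nabla_y(b\cdot\omega)f\sigma\,dy=F_i(h),\qquad m\int y\cdot\nabla_y(b\cdot\omega)f\sigma\,dy=D_i(h)+nm(m-1).$$
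Under the assumptions of (iii) both right-hand sides vanish, so $b$ solves a homogeneous linear system of $n+1$ equations. We have $\partial_p\sigma=-n\omega_p\sigma$ for $p\le n$ and $\diver(y\sigma)=n\omega_{n+1}\sigma$. Hence, with $f$ replaced by $1$, the matrix of the system would be $\frac n{n+1}\mathrm{diag}(1,\dots,1,-1)$. Since $\nabla\omega$ and $y\cdot\nabla\omega$ are bounded, \eqref{f} shows that the true matrix differs from this one by $O(\ve)$. Thus $b=0$ if $\ve_0$ is small.
\end{proof}

\subsection{The map $T$}

We treat the two cases of Proposition \ref{glue} together, setting $P_j:=P_*$ in case (b). Let
$$W:=nP_j,\qquad N:=2n(n+1),\qquad\Theta(x):=e^{-W(x)}(1+|x|)^N.$$
A coercive polynomial grows at least like a positive power of $|x|$, see \cite[Theorem 3.1]{Gor}. So for each $j$ the function $\Theta$ decays faster than any power. On compact sets $\Theta$ is bounded uniformly in $j$. Define
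$$I_j:=\iota_j\int\chi_0e^{-W}(1+|x|)^{-2n(k+2)}dx,\qquad\theta:=I_j^{-\frac12},\qquad\ve_+:=I_j^{-\frac1{2n}},$$
where $\iota_j=1$ in case (a) and $\iota_j=j$ in case (b). Then $I_j\to\infty$. In case (a) this follows from Fatou's lemma, because $P_*\le-c|x|$ at infinity in an open cone.

Next we fix some constants independent of $j$. Choose $\bar m\in(0,1)$, with $\bar m>\beta-k$ in case (a). Set
$$d_i^*:=\frac\kappa n\Delta\phi_i^{\xi^*}(\xi_i^*).$$
Let $\gamma:=1$, except in case (a) with $\beta=k$, where $\gamma:=\min\{1,\frac12\min_id_i^*\}>0$. By Lemma \ref{pot} we can choose $\Lambda\ge1+\max_i|d_i^*|$ such that the functions
\begin{equation}\label{Hi}
H_i:=W+U^{\mu_0}+\sum_{1\le l\le k,\ l\ne i}U^{\mu_l}
\end{equation}
have norm at most $\Lambda$ in $C^3(\Omega_i)$ and in $C^{0,1}(\Omega_i)$ whenever the following holds: all the $\mu_l\ge0$ have mass at most $2$, $\supp\mu_l\subset\Omega_l$ for $l\ge1$, and $\mu_0\le1$ within distance $1$ of $\bigcup_l\Omega_l$. We use Lemma \ref{bubble} with this $\Lambda$.

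Let $\rho\in(0,r_0/2]$ and $\ve_-\in(0,\ve_+)$ be parameters to be chosen. We let $\CC$ be the set of all $z=(\xi,(\ve_i,d_i,h_i)_{1\le i\le k},\mu_0)$ such that
$$\xi\in\Xi,\quad|\xi-\xi^*|\le\rho,\qquad\ve_-\le\ve_i\le\ve_+,\qquad|d_i-d_i^*|\le\gamma,\qquad\|h_i\|_{C^{0,1}(\Omega_i)}\le\Lambda,$$
$$0\le\mu_0\le\theta\,\Theta,\qquad\int\mu_0\,dx\le\bar m,$$
and which are symmetric, meaning that $\ve_{\tau(i)}=\ve_i$, $d_{\tau(i)}=d_i$, $h_{\tau(i)}\circ\tau=h_i$ and $\mu_0\circ\tau=\mu_0$ for $\tau\in G$. We use the uniform topology for $h_i$ and the weak topology of $L^2(\rn)$ for $\mu_0$. Then $\CC$ is non-empty, convex, compact and metrizable.

From now on $j$ is large. The constants $C$ do not depend on $j,\rho,\ve_-$ or $z$, while the constants $C_j$ may depend on $j$ but not on $\rho,\ve_-$ or $z$. The symbol $o(1)$ refers to $j\to\infty$ and is uniform in $\rho,\ve_-$ and $z$.

Given $z\in\CC$, let $\mu_i,E_i,Z_i,F_i,D_i$ be as in Lemma \ref{bubble} for the data $(\xi_i,\ve_i,d_i,h_i)$. Let $m_i:=1-d_i\ve_i^2$, let $H_i$ be given by \eqref{Hi}, and set $\mu:=\mu_0+\dots+\mu_k$. The mass which we assign to the remainder is
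$$m_0:=\beta-\sum_{i=1}^km_i=\beta-k+\sum_{i=1}^kd_i\ve_i^2\quad\text{in case (a)},\qquad m_0:=\frac1j\quad\text{in case (b)}.$$
If $\beta=k$, then $d_i\ge d_i^*/2>0$ by the choice of $\gamma$. Thus in all cases
\begin{equation}\label{m0}
C_j^{-1}\ve_-^2\le m_0\le\bar m,\qquad\int\mu\,dx\le k+2.
\end{equation}
By Lemma \ref{bubble} (i), for $i\ge1$ we have $\mu_i\le C$ within distance $r_0/4$ of $\supp\chi_0$. Since $\mu_i$ is supported in $\Omega_i$ and has mass at most $2$, it follows that
\begin{equation}\label{Ui}
U^{\mu_i}\ge-C,\qquad|\nabla U^{\mu_i}|\le C\qquad\text{on }\supp\chi_0,\quad1\le i\le k.
\end{equation}
As $\mu_0\le C_j$, we deduce from \eqref{up} and \eqref{low} that
\begin{equation}\label{eU}
(1+|x|)^{-2n(k+2)}\le e^{-U^\mu}\le C_j(1+|x|)^{2n}\qquad\text{on }\supp\chi_0.
\end{equation}
We can therefore define
$$Z_0:=\frac1{m_0}\int\chi_0e^{-W-U^\mu}dx,\qquad E_0:=\frac1{Z_0}e^{-W-U^\mu},\qquad t:=\min\Big\{1,\frac\theta{\sup(\chi_0E_0/\Theta)}\Big\}\in(0,1],$$
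and \eqref{m0} and \eqref{eU} give
\begin{equation}\label{Z0}
I_j\le Z_0\le C_j\ve_-^{-2}.
\end{equation}
Finally we define $Tz=(\hat\xi,(\hat\ve_i,\hat d_i,\hat h_i)_i,\hat\mu_0)$ by
\begin{gather*}
\hat\xi:=\xi-\Phi'(\xi^*)^{-1}\big(F_i(H_i)\big)_{1\le i\le k},\qquad\hat\ve_i:=\ve_i\Big(\frac{Z_i}{Z_0}\Big)^{\frac1n},\qquad\hat d_i:=\frac{D_i(H_i)}{nm_i\ve_i^2},\\
\hat h_i:=H_i|_{\Omega_i},\qquad\hat\mu_0:=t\chi_0E_0.
\end{gather*}
All these constructions commute with $G$. In particular $(F_i(H_i))_i\in\Xi$, and $Tz$ is symmetric.

\begin{lem}\label{inv}
One can choose $\rho$ so that, for every large $j$ and a suitable $\ve_-=\ve_-(j)$, the map $T$ is continuous from $\CC$ into itself.
\end{lem}

\begin{proof}
The function $\hat\mu_0$ has mass $tm_0\le\bar m$, and $\hat\mu_0\le\theta\Theta$ by the choice of $t$. Since $\theta\to0$, we have $\mu_0=o(1)$ on every compact set. Hence $\hat h_i$ satisfies the required bound, by the choice of $\Lambda$.

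Letting first $j\to\infty$ and then $R\to\infty$ in \eqref{der}, we see that $\nabla U^{\mu_0}$ and $\nabla^2U^{\mu_0}$ are $o(1)$ on $\Omega_i$. Moreover $m_l=1+o(1)$ and $\int|x-\xi_l|\mu_l\,dx\le C\ve_+$ for $l\ge1$, and $W\to nP_*$. Therefore
$$\nabla H_i(\xi_i)=\nabla\phi_i^\xi(\xi_i)+o(1),\qquad\Delta H_i(\xi_i)=\Delta\phi_i^\xi(\xi_i)+o(1).$$
Since $\Phi(\xi^*)=0$, Lemma \ref{bubble} (ii) gives
$$|\hat\xi-\xi^*|\le|\xi-\xi^*-\Phi'(\xi^*)^{-1}\Phi(\xi)|+o(1)\le C\rho^2+o(1),\qquad|\hat d_i-d_i^*|\le C\rho+o(1).$$
We fix $\rho$ with $C\rho^2\le\rho/2$ and $C\rho\le\gamma/2$. Then $\hat\xi$ and $\hat d_i$ lie in the required ranges for $j$ large.

By Lemma \ref{bubble} (i) and \eqref{Z0},
$$C_j^{-1}\ve_-^{2/n}\le\hat\ve_i\le CI_j^{-1/n}=C\ve_+^2.$$
The right-hand side is at most $\ve_+$ for $j$ large. As $n>2$, for each $j$ we can choose $\ve_-$ so small that the left-hand side is at least $\ve_-$. Thus $T(\CC)\subset\CC$.

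It remains to check continuity, with $j$ fixed. Consider a convergent sequence in $\CC$. The functions $\mu_0$ converge weakly and are dominated by $\theta\Theta$, so their potentials converge pointwise. By Lemma \ref{pot} the potentials then converge in $C^2_{\rm loc}(\rn)$. The functions $E_1,\dots,E_k$ converge uniformly by Lemma \ref{bubble}. Hence $H_i$, $F_i(H_i)$, $D_i(H_i)$ and $Z_i$ converge. By \eqref{eU} and dominated convergence so does $Z_0$. Finally $\chi_0E_0/\Theta$ converges uniformly on $\rn$, because it converges locally uniformly and is bounded by a fixed multiple of $(1+|x|)^{2n-N}$. So $t$ converges, and $\hat\mu_0$ converges in $L^2(\rn)$.
\end{proof}

By the Schauder--Tychonoff theorem $T$ has a fixed point. The next lemma shows that the constraint $\mu_0\le\theta\Theta$ plays no role there. Its proof uses that $\bar m<1$.

\begin{lem}\label{t1}
If $j$ is large and $Tz=z$, then $t=1$.
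\end{lem}

\begin{proof}
We have $\mu_0=t\chi_0E_0$. So on $\{\zeta>0\}$ the function $\mu_0$ is positive and locally Lipschitz, and
$$\nabla\log\mu_0+\nabla U^{\mu_0}=2n\frac{\nabla\zeta}\zeta-\nabla W-\sum_{i=1}^k\nabla U^{\mu_i}.$$
Fix $x$ with $\zeta(x)>0$ and let $r:=\frac{r_0}4\zeta(x)(1+|x|)^{-n}$. In $B_{2r}(x)$ we have $\zeta\ge\zeta(x)/2$ and $|\nabla W|\le C(1+|x|)^{n-2}$. Together with \eqref{Ui}, this bounds the right-hand side by $C/r$ in $B_{2r}(x)$. Theorem \ref{sup} below gives $\mu_0\le Cr^{-n}$ in $B_r(x)$, and then \eqref{low} gives
$$e^{-U^{\mu_0}(x)}\le C\Big(\frac{2+|x|}r\Big)^{2n}\le C\,\frac{(1+|x|)^N}{\chi_0(x)}.$$
Using \eqref{Ui} and \eqref{Z0} we conclude that
$$\chi_0E_0\le\frac C{I_j}\Theta=C\theta^2\Theta\quad\text{in }\rn.$$
Since $C\theta\le1$ for $j$ large, we get $t=1$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{glue}.} Let $j$ be large and $Tz=z$. For $1\le i\le k$ we then have
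$$h_i=H_i\in C^1(\Omega_i),\qquad F_i(h_i)=0,\qquad D_i(h_i)=nm_id_i\ve_i^2,\qquad Z_i=Z_0.$$
By Lemma \ref{bubble} (iii) the vector $b$ in \eqref{Ei} vanishes. Since $H_i+U^{\mu_i}=W+U^\mu$, this means that $\mu_i=\chi_iE_0$. By Lemma \ref{t1} also $\mu_0=\chi_0E_0$. Adding up, we obtain
$$\mu=E_0=\frac1{Z_0}e^{-W-U^\mu},\qquad\int\mu\,dx=m_0+\sum_{i=1}^km_i.$$
The total mass equals $\beta$ in case (a), and $k+o(1)$ in case (b). This proves the existence statements.

Finally, $\mu\le\theta\Theta$ outside a compact set, so $\mu$ is bounded and decays faster than any power. Splitting the integral at $|y|=|x|/2$ we find that $\int\log\big(|x-y|/|x|\big)\mu(y)\,dy\to0$ as $|x|\to\infty$. This is \eqref{asym}. \hfill$\square$

\section{Local uniform upper bounds below the mass of one bubble}

The following estimate is a version, for the integral equation, of the compactness result \cite[Theorem 4.2]{HM}, which goes back to \cite{BM}. What matters for us is that it is scale invariant, and that the equation is only required to hold in a ball. The proof uses a standard blow-up argument.

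\begin{thm}\label{sup}
Let $\bar m<1$ and $L>0$. Let $\mu\in L^1(\rn)\cap L^\infty_{\rm loc}(\rn)$ be non-negative with $\int\mu\,dx\le\bar m$. Assume that in $B_{2r}(x_0)$ the function $\mu$ is positive and locally Lipschitz, and satisfies
$$|\nabla\log\mu+\nabla U^\mu|\le\frac Lr\quad\text{a.e.}$$
Then $\mu\le Cr^{-n}$ in $B_r(x_0)$, where $C=C(n,\bar m,L)$.
\end{thm}

\begin{proof}
Replacing $\mu$ by $r^n\mu(x_0+r\,\cdot)$ we may assume that $x_0=0$ and $r=1$. If the claim fails, there are functions $\mu_j$ as in the statement with
$$M_j:=\max_{|x|\le3/2}\Big(\frac32-|x|\Big)^n\mu_j(x)\to\infty.$$
Let $x_j$ be a maximum point, and set
$$\delta_j:=\mu_j(x_j)^{-1/n}\to0,\qquad R_j:=\tfrac12M_j^{1/n}\to\infty,\qquad\nu_j(y):=\delta_j^n\mu_j(x_j+\delta_jy).$$
Then $\nu_j(0)=1$ and $\int\nu_j\,dy\le\bar m$. In $B_{R_j}$ we have $\nu_j\le2^n$ and $|\nabla\log\nu_j+\nabla U^{\nu_j}|\le L\delta_j$. By \eqref{der} the gradients $\nabla U^{\nu_j}$ are uniformly bounded in $B_{R_j-1}$. So a subsequence of $\nu_j$ converges locally uniformly to a positive bounded function $\nu$, of mass $m\in(0,\bar m]$.

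The mass at distance more than $R$ from a point contributes at most $2n/R$ to $\nabla U^{\nu_j}$ at that point. Hence $\nabla U^{\nu_j}\to\nabla U^\nu$ locally uniformly, and $\nabla\nu=-\nu\nabla U^\nu$ in $\rn$. Lemma \ref{poho} with $W=0$ and $X(x)=x$ gives $nm-nm^2=0$. This contradicts $0<m<1$.
\end{proof}

\appendix

\section{Appendix}

\subsection{Some useful lemmas}

For a Lipschitz vector field $X$ we write
$$[X](x,y):=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$

\begin{lem}\label{pot}
Let $\mu\in L^1(\rn)\cap L^\infty_{\rm loc}(\rn)$ be non-negative, with mass $m$. Then $U^\mu\in C^{n-1}(\rn)$, and for $0<r\le1$, $R>0$ and $1\le\ell\le n-1$ we have
\begin{align}
U^\mu(x)&\le2nm\log(1+|x|),\label{up}\\
-U^\mu(x)&\le2nm\log\frac{2+|x|}r+Cr^n\sup_{B_r(x)}\mu,\label{low}\\
|\nabla^\ell U^\mu(x)|&\le CR^{n-\ell}\sup_{B_R(x)}\mu+CR^{-\ell}m,\label{der}
\end{align}
where $C=C(n)$. If $X$ is Lipschitz and $X\mu$ has compact support, then
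\begin{equation}\label{symm}
\int X\cdot\nabla U^\mu\,\mu\,dx=n\iint[X](x,y)\,\mu(x)\mu(y)\,dx\,dy.
\end{equation}
\end{lem}

\begin{proof}
Estimates \eqref{up} and \eqref{low} follow from
$$\frac1{1+|x|}\le\frac{1+|y|}{|x-y|}\le\frac{2+|x|}r\max\Big\{1,\frac r{|x-y|}\Big\}.$$
For \eqref{der}, differentiate under the integral sign and split the integral at $|x-y|=R$. For \eqref{symm}, insert $\nabla U^\mu(x)=2n\int\frac{x-y}{|x-y|^2}\mu(y)\,dy$ and symmetrize in $x$ and $y$. The double integral converges absolutely because $X\mu$ is bounded and has compact support.
\end{proof}

The next identity is of a well-known type, compare \cite[Theorem 2.1]{Xu}.

\begin{lem}[Pohozaev-type identity]\label{poho}
Let $W\in C^1(\rn)$, and let $\mu\in L^1(\rn)\cap C^1(\rn)$ be non-negative with $\nabla\mu=-\mu\nabla(W+U^\mu)$. Let $X$ be a $C^1$ vector field with bounded derivative, such that $X\cdot\nabla W$ is bounded from below. Then
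$$\int X\cdot\nabla W\,\mu\,dx=\int(\diver X)\,\mu\,dx-n\iint[X](x,y)\,\mu(x)\mu(y)\,dx\,dy.$$
\end{lem}

\begin{proof}
If $X$ has compact support, this follows from $\int\diver(X\mu)\,dx=0$ and \eqref{symm}. In general apply the identity to $X_R(x):=\varphi(|x|/R)X(x)$, where $\varphi$ is a smooth non-increasing cut-off function equal to $1$ near $0$. The fields $X_R$ are uniformly Lipschitz for $R\ge1$, so the right-hand side converges as $R\to\infty$ by dominated convergence. On the left-hand side use monotone convergence for the positive and the negative part, the latter being integrable.
\end{proof}

\subsection{Proof of Lemma \ref{herm}}\label{sherm}

The properties of the zeros used here are classical. They go back to Stieltjes (see \cite[Section 6.7]{Sze}) and to Calogero and his collaborators \cite{ABC}. We recall the short arguments.

The Hermite polynomial $\mathcal H$ of degree $k$ has $k$ simple real zeros and solves $\mathcal H''-2s\mathcal H'+2k\mathcal H=0$. Set
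$$T_i:=\sum_{l\ne i}\frac1{s_i-s_l},\qquad S_i:=\sum_{l\ne i}\frac1{(s_i-s_l)^2}.$$
At $s_i$ we have $\mathcal H''=2T_i\mathcal H'$ and $\mathcal H'''=3(T_i^2-S_i)\mathcal H'$. So the differential equation and its derivative give
\begin{equation}\label{sti}
T_i=s_i,\qquad3S_i=2(k-1)-s_i^2.
\end{equation}
Since $a_1=-1$, the first identity says that $\Phi(\xi^*)=0$. By the Cauchy--Schwarz inequality $s_i^2=T_i^2\le(k-1)S_i$, and hence $S_i\ge2\frac{k-1}{k+2}$. This proves the stated bound, because
$$\Delta\phi_i^{\xi^*}(\xi_i^*)=2n\Big(\sum_{p=1}^na_p+(n-2)S_i\Big).$$

Define $B:\R^k\to\R^k$ by $(Bw)_i:=\sum_{l\ne i}(w_i-w_l)(s_i-s_l)^{-2}$. The Hessian of $\log|x|$ at $se_1$ is $s^{-2}\mathrm{diag}(-1,1,\dots,1)$. Therefore $\Phi'(\xi^*)$ acts as $-2n(I+B)$ on the first coordinates of the $k$ points, and as $2n(a_pI+B)$ on their $p$-th coordinates for $p\ge2$.

For $0\le\ell\le k-1$ we can write
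$$\frac{s^\ell-t^\ell}{(s-t)^2}=\frac{\ell s^{\ell-1}}{s-t}+R_\ell(s,t),$$
where $R_\ell$ is a polynomial of degree at most $\ell-2$. By \eqref{sti}, $B$ maps $(s_i^\ell)_i$ to $\ell\,(s_i^\ell)_i$ plus a linear combination of the vectors $(s_i^{\ell'})_i$ with $\ell'<\ell$. These vectors form a basis of $\R^k$, so the eigenvalues of $B$ are $0,1,\dots,k-1$. Since $a_p>-1$ and $a_p\ne0$ for $p\ge2$, all the blocks of $\Phi'(\xi^*)$ are invertible. \hfill$\square$

\subsection{Proof of Lemma \ref{example}}\label{sex}

The choice of $P$ was suggested by the coercive polynomial in the appendix of \cite{HM} for which $x\cdot\nabla P$ is unbounded from below. Set $a:=\frac{19}{10}$ and $r:=|y|$. Since $a<2$,
$$P\ge(t-s^2)^2+\Big(1-\frac{a^2}4\Big)s^2+r^2+|x''|^2,$$
so $P$ is coercive.

Let $k\ge3$ and identify $\R^2$ with $\mathbb C$. Let $G$ be generated by $y\mapsto e^{2\pi i/k}y$, $y\mapsto\bar y$ and $x''\mapsto-x''$. Consider the regular polygons
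$$\xi_l=(re^{2\pi il/k},t,s,0),\qquad1\le l\le k.$$
If $\xi^*$ is such a polygon with $r>0$, then $\Xi$ consists exactly of these configurations, with $(r,t,s)\in\R^3$. Moreover
$$\sum_{l\ne k}\frac{\xi_k-\xi_l}{|\xi_k-\xi_l|^2}=\frac{k-1}{2r}\,e_1.$$
So it suffices to find a solution, with $r>0$ and invertible Jacobian, of the system
\begin{equation}\label{sys}
\partial_tP=0,\qquad\partial_sP=0,\qquad-r\,\partial_rP=k-1,
\end{equation}
where $P$ is evaluated at $x''=0$.

For $r,s>0$ we use the coordinates $(z,p,s)$, where $z:=sr^2$ and $p:=t-s^2$. With $\delta:=s^{-2}$ and $w:=tr^2/s=z(1+\delta p)$ we compute
$$\partial_tP=2p+z(2w-a),\qquad\frac{\partial_sP}s=2-4p-aw,\qquad-r\,\partial_rP=2s^2w(a-2w)-\frac{2z}s.$$
The first two expressions are smooth functions of $(z,p,\delta)$. They vanish at $(\frac58,\frac{13}{64},0)$, where their Jacobian determinant with respect to $(z,p)$ equals $6a-16z=\frac75$. By the implicit function theorem they vanish along a smooth curve $(z(\delta),p(\delta))$ for $|\delta|$ small. Along this curve, as $s\to\infty$,
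$$-r\,\partial_rP=\frac{13}{16}s^2+O(1),\qquad\frac d{ds}\big(-r\,\partial_rP\big)=\frac{13}8s+O(s^{-1}).$$
Hence for every large $k$ the last equation of \eqref{sys} holds at a point of the curve where this derivative is positive. At that point the Jacobian of \eqref{sys} is invertible. \hfill$\square$

\end{document}
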